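\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mathrm i}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\out}{{\rm out}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Far-Field Focusing on a Single Cell of a Finite Bubbly Crystal}
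\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite bubbly crystal can be addressed cell by cell from the far field. The crystal has period $\eps$ and density contrast $\eps^2$, and fills a bounded Lipschitz domain with $N\asymp\eps^{-d}$ bubbles of arbitrary shape. The bubbles near its surface carry a random detuning of arbitrarily small fixed strength. We show that one incident plane wave, with a fixed direction and wavelengths of order one, can produce every pressure pattern in a subspace of almost full dimension, to any fixed accuracy. In particular, almost any single bubble can be excited alone. The signal has polynomial amplitude in $1/\eps$ and duration $O(N)$, and this order of duration is optimal. By reciprocity, one far-field detector resolves sources at the scale of a cell with polynomial stability. The proof describes the scattering resonances throughout the first Bloch band: all but a small fraction of the $N$ subwavelength modes give simple resonances, separated at the scale $1/N$, with widths between a power of $\eps$ and $O(\eps^{d+1})$. All statements concern the full acoustic transmission problem in dimensions two and three.
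\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dense arrays of subwavelength resonators are studied in large part because they appear to defeat the diffraction limit. In the resonant metalens of Lemoult, Lerosey, de Rosny and Fink \cite{LLRF,LFL}, a broadband signal sent from far away concentrates on a spot comparable to the spacing of the resonators. Simulations show the same effect in bubbly media \cite{Lanoy}. The proposed explanation is that $N$ coupled resonators have $N$ collective resonances, so that $N$ spatial degrees of freedom can be encoded in the time dependence of a single wave.

For large $N$ this explanation needs a proof, and the known behavior of finite crystals points the other way. Ammari, Du, Fu, Jing and Melcher \cite{ADFJM} showed that, at nonresonant frequencies near the top of the first band, a finite bubbly crystal reflects like a sound-soft obstacle and its interior field tends to zero. They left the interior of the band open in dimensions $d\ge2$, and identified finite-sample resonances and possibly vanishing surface coupling as obstacles. Almost all collective modes lie in that interior. Their mean spacing is $\eps^d$, which is at or below the accuracy of the capacitance approximation. Their coupling to a plane wave is an oscillatory sum over the surface, which could vanish or be exponentially small.

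In this paper, we consider the crystal of \cite{ADFJM}, with no symmetry assumption on the bubble. We detune the compressibilities at random, by an amount that decays exponentially with the depth below the surface. The incident field is a plane wave
\[
 s(t-\theta\cdot x),
\]
where the direction $\theta$ is fixed and only the scalar signal $s$ is chosen. The spectrum of $s$ is essentially confined to a fixed interval containing the first band, so its wavelengths are larger than a cell by a factor of order $1/\eps$.

Our main theorem states that such a wave controls almost all of the $N$ bubble pressures. For any fixed tolerance, a signal of duration $O(N)$ and amplitude $\eps^{-K}$ suffices. Conversely, controlling $m$ degrees of freedom requires a duration of order $m$. The crystal therefore converts temporal into spatial degrees of freedom at the best possible rate, up to a constant. The exponent $K$ depends on the tolerance, and we do not determine its optimal value.

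The analysis has three steps. First, we enclose the crystal in a fixed ball and use a commutator identity to show that most modes of this cavity keep a fraction of order $\eps$ of their mass in the outer layers. Second, we vary one surface bubble. The coupling of a mode to the plane wave is then governed by a holomorphic function of the frequency that does not depend on the detuning of that bubble. At an imaginary frequency there is no oscillation, and the maximum principle bounds this function from below. Subharmonicity carries the bound to most real frequencies, and spectral averaging carries it to most modes. Third, we construct a signal of duration $O(N)$ whose transform vanishes at all nearby resonances but one.

Previous work explains super-resolution in other regimes. Ammari and Zhang treat a fixed number of Helmholtz resonators \cite{AZ1} and high-contrast bodies \cite{AZ2}. Focusing by bubbles is studied through point interactions in \cite{AFGLZ}, through a dilute effective medium in \cite{AZ3}, and through band-edge homogenization of the infinite crystal in \cite{ALZ}. Time reversal in a fixed cavity is analyzed in \cite{BF}. Control from exterior sources is obtained for a fixed number of bubbles in \cite{MS}, and for a homogenized dispersive inclusion in \cite{AS}. Localization and eigenvalue spacing for capacitance matrices with bulk disorder are proved in \cite{AFJQU}. Controllability of Wigner matrices from one input is proved in \cite{OT}, using the independence of all entries. We know of no earlier theorem that gives far-field access to a number of degrees of freedom proportional to the growing number of resonators, with quantitative bounds.

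Several ingredients have classical origins. The second step is a quantitative form of an idea of Jak\v si\'c and Last \cite{JL}, who combine spectral averaging \cite{SW} with boundary uniqueness for holomorphic functions. Separating eigenvalues by freezing one random variable follows \cite{CGK}. The commutator is of Mourre type \cite{Mourre}. The last step is a moment method, with a trace count in the spirit of Landau \cite{Landau}. The variational capacitance operator and the boundary estimates are adapted from \cite{ADFJM}.

The paper is organized as follows. Section~\ref{s2} states the results. Section~\ref{s3} studies the cavity modes, and Section~\ref{s4} relates them to scattering resonances. Section~\ref{s5} bounds their coupling from below. Section~\ref{s6} constructs the signals and proves the main theorems.

\section{Problem setup and main results}\label{s2}

\subsection{Problem setup}
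Let $d\in\{2,3\}$ and $Y=(-\frac12,\frac12)^d$. Let $D\Subset Y$ be a Lipschitz domain, and let $\Omega$ be a bounded Lipschitz domain with connected exterior. Put
\[
 Y_n=\eps(n+Y),\qquad D_n=\eps(n+D),\qquad
 \cI=\{n\in\Z^d:Y_n\Subset\Omega\},\qquad N=|\cI|.
\]
The depth of $n\in\cI$ is $\ell(n)=\dist_{\ell^\infty}(n,\Z^d\setminus\cI)\ge1$. Since $\Omega$ is Lipschitz,
\begin{equation}\label{layers}
 N\asymp\eps^{-d},\qquad \#\{n\in\cI:\ell(n)\le k\}\le Ck\eps N\quad(k\ge1).
\end{equation}
Fix $\mu>0$. The inverse density $a$ and the compressibility $b$ are
\[
 a=\eps^{-2},\quad b=\mu(1+\xi_n)\eps^{-2}\quad\text{in }D_n,\ n\in\cI,
 \qquad a=b=1\quad\text{elsewhere}.
\]
We call $\xi=(\xi_n)$ \emph{admissible} if $|\xi_n|\le e^{-\ell(n)}$ for all $n$. The case $\xi=0$ is the model of \cite{ADFJM}, with $v=1$ and $v_{\rm b}=\mu^{-1/2}$.

\begin{assumption}\label{ass}
The $\xi_n$ are independent random variables, $\xi$ is admissible, and $\xi_n$ has a density bounded by $p_{\ell(n)}$. The sequence $(p_k)$ is arbitrary but independent of $\eps$.
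\end{assumption}

For example, $\xi_n$ may be uniform on $[-\varsigma e^{-\ell(n)},\varsigma e^{-\ell(n)}]$ for any fixed $\varsigma\in(0,1]$.

Fix a ball $B\supset\overline\Omega$ and set $H=L^2(B;b\,dx)$. Thus $\frac12\|p\|_H^2$ is the compressional energy in $B$ of a pressure $p$. Let $e_n$ be the indicator of $D_n$, normalized in $H$, and let $\mathcal X$ be the real span of the $e_n$.

\subsection{The incident signals}
Fix $\theta\in\mathbb S^{d-1}$. For $s\in C_c^\infty(\R)$, let $p_s$ solve
\begin{equation}\label{wave}
 b\,\partial_t^2p_s=\nabla\cdot a\nabla p_s\ \text{ in }\R\times\R^d,
 \qquad p_s(t,x)=s(t-\theta\cdot x)\ \text{ for }t\ll0 .
\end{equation}
Let $\omega_*$ be the limiting upper edge of the first Bloch band, defined in Section~\ref{scap}, and fix any $\Lambda>\omega_*$. We use the class of signals
\begin{equation}\label{signals}
 \mathcal S(T,K)=\big\{s\in C_c^\infty((-T,0);\R):\
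 \|s^{(k)}\|_{L^2}\le\eps^{-K}\Lambda^k\ \text{ for }0\le k\le\eps^{-1/4}\big\}.
\end{equation}
For each $\Lambda'>\Lambda$, the part of such a signal at frequencies above $\Lambda'$ is smaller than every power of $\eps$. Short wavelengths therefore play no role.

\subsection{Main results}
The constants below may depend on $D,\Omega,B,\mu,\Lambda$ and $(p_k)$.

\begin{theorem}[Focusing on a single cell]\label{main}
Let Assumption~\ref{ass} hold and let $\eta\in(0,\frac12]$. There are $A,K,\eps_0>0$ such that, for every $\eps<\eps_0$, the following hold with probability at least $1-\eta$.
\begin{itemize}
\item[(a)] For at least $(1-\eta)N$ indices $n\in\cI$, there is $s_n\in\mathcal S(AN,K)$ with
\[
 \|p_{s_n}(0)-e_n\|_H\le\eta .
\]
\item[(b)] There is a subspace $\mathcal V\subset\mathcal X$ with $\dim\mathcal V\ge(1-\eta)N$ such that, for every unit vector $f\in\mathcal V$, some $s\in\mathcal S(AN,K)$ satisfies $\|p_s(0)-f\|_H\le\eta$.
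\end{itemize}
\end{theorem}

In (a), all but a fraction $4\eta^2$ of the compressional energy in $B$ lies in the one bubble $D_n$ at time zero. The duration cannot be reduced to $o(N)$.

\begin{theorem}[Optimality of the duration]\label{lower}
Fix $K$. Let $\eps$ be small, let $\xi$ be admissible, and let $T\le\eps^{-K}$. Suppose that each of $m$ orthonormal real functions in $H$ lies within $\frac12$ of the set $\{p_s(0):s\in\mathcal S(T,K)\}$. Then $m\le4\Lambda T/\pi+2$.
\end{theorem}

Theorem~\ref{main} has a counterpart for imaging. For $f=\sum f_ne_n\in\mathcal X$, let $w$ solve the wave equation in \eqref{wave} with $w(0)=0$ and $\partial_tw(0)=f$. Set $w_\omega=\int_0^\infty w(t)e^{\mi\omega t}dt$. Let $M_f(t)$ be the distribution whose Fourier--Laplace transform is
\[
 \widehat M_f(\omega)=\int_{\partial B}\big(w_\omega\,\partial_\nu e^{\mi\omega\theta\cdot x}
 -e^{\mi\omega\theta\cdot x}\partial_\nu w_\omega\big),\qquad \im\omega>0 .
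\]
Up to the usual normalizing factor, this is the far field of $w$ in the direction $-\theta$.

\begin{corollary}[Imaging with one detector]\label{imaging}
On the event of Theorem~\ref{main}, every $f\in\mathcal X$ and every $n$ as in {\rm(a)} satisfy
\[
 \Big|\int M_f(t)s_n(-t)\,dt-f_n\Big|\le\eta\|f\|_H .
\]
Moreover, $\|f\|_H\le2\eps^{-K}\|M_f\|_{L^2(0,AN)}$ for all $f\in\mathcal V$.
\end{corollary}

These results rest on the following description of the scattering resonances, that is, of the poles of the outgoing resolvent.

\begin{theorem}[Resonances in the first band]\label{res}
Let Assumption~\ref{ass} hold and let $\eta\in(0,\frac12]$. There are $A,K,\eps_0>0$ such that, for $\eps<\eps_0$ and with probability at least $1-\eta$, the crystal has at least $(1-\eta)N$ simple resonances $\omega_j$ with $0<\re\omega_j<\Lambda$ and
\[
 |\omega_i-\omega_j|\ge\frac1{AN}\quad(i\ne j),\qquad
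 \eps^K\le-\im\omega_j\le A\eps^{d+1}.
\]
\end{theorem}

\begin{remark}\label{symmetry}
Theorem~\ref{main} is false in general for $\xi=0$. If $D$ and $\Omega$ are even in $x_d$ and $\theta_d=0$, then every $p_s$ is even, and no bubble off the mirror plane can be singled out. On the other hand, for a given $\eta$ the proof uses randomness only in a fixed number of outer layers. These contain a fraction $O(\eps)$ of the bubbles.
\end{remark}

\section{Preliminaries}\label{s3}

In this section and the next, $\xi$ is any admissible sequence, and all estimates are uniform in $\xi$. We take $\eps$ small and write $\fl=\log(1/\eps)$. All pairings $\langle\cdot,\cdot\rangle$ are bilinear, and ${}^\tp$ denotes the transpose.

\subsection{The time-harmonic problem and the closed cavity}
Set
\[
 \fa(u,v)=\int_Ba\nabla u\cdot\nabla v,\qquad \fm(u,v)=\int_Bb\,uv,\qquad
 \mathcal L(\omega)=\fa-\omega^2\fm .
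\]
Let $V=H^1(B)$ with the norm $\|u\|_V^2=\fa(u,\bar u)+\|u\|_H^2$. We regard $\mathcal L(\omega)$ as an operator $V\to V'$. Let $\gamma:V\to H^{1/2}(\partial B)$ and $\Gamma:V\to L^2(\partial\Omega)$ be the traces. Let $\cT=\cT_\omega$ be the outgoing Dirichlet-to-Neumann operator on $\partial B$. It is symmetric, and it is holomorphic for $\im\omega>0$ and near $(0,\infty)$. The total field $u_\omega$ generated by $u^{\rm in}=e^{\mi\omega\theta\cdot x}$ is
\begin{equation}\label{helm}
 u_\omega=R^\out(\omega)\gamma^\tp g_\omega,\qquad
 R^\out=(\mathcal L-\gamma^\tp\cT\gamma)^{-1},\qquad
 g_\omega=\partial_\nu u^{\rm in}-\cT\gamma u^{\rm in}.
\end{equation}
It is meromorphic by analytic Fredholm theory. With $\hat s(\omega)=\int s(t)e^{\mi\omega t}dt$, we have
\begin{equation}\label{synth}
 p_s(0)=\frac1{2\pi}\int_{\im\omega=y}\hat s(\omega)u_\omega\,d\omega\qquad\text{for every }y>0 .
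\end{equation}

\begin{lemma}\label{basic}
We have $\|\Gamma u\|^2_{L^2(\partial\Omega)}\le C\eps\|u\|_V^2$. For $0<\im\omega\le3$,
\begin{equation}\label{crude}
 \|R^\out(\omega)\|_{V'\to V}+\|u_\omega\|_V\le C(1+|\omega|)^3(\im\omega)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\|u\|^2_{L^2(Y_n)}\le C\eps^2\|\nabla u\|^2_{L^2(Y_n)}+C\|u\|^2_{L^2(D_n)}$. The sum over $\cI$ is at most $C\eps^2\|u\|_V^2$. The rest of $\Omega$ lies within $C\eps$ of $\partial\Omega$. In each boundary chart, a transversal translation of length $O(\eps)$ moves this part into the complete cells, and changes $u$ by $O(\eps\|\nabla u\|_{L^2})$ in $L^2$. Hence $\|u\|_{L^2(\Omega)}\le C\eps\|u\|_V$. The first claim follows from $\|\Gamma u\|^2\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}$.

For $\im\omega>0$, $R^\out$ is the restriction to $B$ of the resolvent of a nonnegative self-adjoint operator on $L^2(\R^d;b\,dx)$. Its norm is at most $\sup_{\lambda\ge0}(1+\lambda^2)/|\lambda^2-\omega^2|\le C(1+|\omega|)^2(\im\omega)^{-2}$. If $\chi\in C_c^\infty(B)$ equals $1$ near $\overline\Omega$, then $u_\omega-(1-\chi)u^{\rm in}$ is the image under $R^\out$ of a source of norm $O(1+|\omega|)$. This proves \eqref{crude}.
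\end{proof}

We now close the ball with a Neumann condition. Let $(\phi_j)$ be a real orthonormal basis of $H$ with $\mathcal L(\lambda_j)\phi_j=0$ and $\lambda_j\ge0$. Then
\begin{equation}\label{expansion}
 R(\omega):=\mathcal L(\omega)^{-1}=\sum_j\frac{\phi_j\otimes\phi_j}{\lambda_j^2-\omega^2}.
\end{equation}
Put $q_n(u)=(1+\xi_n)^{-1/2}\fm(u,e_n)$, which is $(\mu|D|\eps^{d-2})^{1/2}$ times the average of $u$ over $D_n$. By Bessel's inequality,
\begin{equation}\label{bessel}
 \sum_j|\langle v,q(\phi_j)\rangle|^2\le2\|v\|^2,\qquad v\in\ell^2(\cI).
\end{equation}
For a given $j$ we use the rescaled mode $U(y)=\eps^{(d-2)/2}\phi_j(\eps y)$. In the variable $y$ the form $\fa$ is unchanged, and the weight in $\fm$ is $\mu(1+\xi_n)$ on $n+D$ and $\eps^2$ elsewhere. Let $U_n$ be the average of $U$ over $n+D$, and put
\[
 h_n^2=\int_{n+Y}\big(a|\nabla U|^2+U^2\big)\,dy .
\]

\begin{lemma}\label{count}
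There is a constant $\Lambda_1\ge2\Lambda$ such that $J_0=\{j:\lambda_j\le\Lambda_1\}$ has these properties.
\begin{itemize}
\item[(a)] $N\le|J_0|\le N+C$.
\item[(b)] For $j\in J_0$, we have $\sum_nh_n^2\le C$ and $\|U-U_n\|_{H^1(n+D)}\le C\eps^2h_n$.
\item[(c)] The set $J_1=\{j\in J_0:\|\phi_j\|^2_{L^2(B)}\le\eps^{3/2}\}$ satisfies $|J_0\setminus J_1|=o(N)$. For $j\in J_1$, we have $\dist_H(\phi_j,\mathcal X)^2\le C\eps^{3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $\zeta_0\in C_c^\infty(Y)$ equal to $1$ on $D$. The $N$ functions $\zeta_0(x/\eps-n)$ have disjoint supports and bounded Rayleigh quotients. This fixes $\Lambda_1$ and gives the lower bound. If $q(u)=0$, the bubbles contribute at most $C\eps^2\fa(u,\bar u)$ to $\|u\|_H^2$. A bounded number of further linear conditions give $\|u\|_{L^2(B)}\le(2\Lambda_1)^{-1}\|\nabla u\|_{L^2(B)}$. The min-max principle gives the upper bound.

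(b) The first bound follows from Poincar\'e's inequality in each cell. Extend $(U-U_n)|_{n+D}$ to $v_n\in H_0^1(n+Y)$ with $\|v_n\|_{H^1}\le C\|\nabla U\|_{L^2(n+D)}$. Testing the equation with $v_n$ gives
\[
 \eps^{-2}\|\nabla U\|^2_{L^2(n+D)}\le Ch_n\|\nabla U\|_{L^2(n+D)} .
\]

(c) The span of the $\phi_j$, $j\in J_0$, with the norm of $H$, embeds boundedly in $H^1(B)$. The $k$-th singular value of the embedding $H^1(B)\subset L^2(B)$ is $O(k^{-1/d})$. Hence
\[
 \sum_{j\in J_0}\|\phi_j\|_{L^2(B)}^2\le C\sum_{k\le N+C}k^{-2/d}\le C\eps^2N\fl .
\]
This proves the first claim. The second follows from (b).
\end{proof}

\subsection{The capacitance operator}\label{scap}
Let $P\in H^1(\R^d)$ minimize $\int|\nabla P|^2$ among the functions equal to $1$ on $D$ and to $0$ on $m+D$ for all $m\in\Z^d\setminus\{0\}$. The cell Poincar\'e inequality and Caccioppoli's inequality with an exponential weight give $\kappa_0>0$ such that
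\begin{equation}\label{decay}
 \|P\|_{H^1(m+Y)}\le Ce^{-\kappa_0|m|}.
\end{equation}
Put $P^n=P(\cdot-n)$ and $\mathfrak C_{nm}=(\mu|D|)^{-1}\int\nabla P^n\cdot\nabla P^m$. By \eqref{decay}, $\mathfrak C$ is a Fourier multiplier on $\ell^2(\Z^d)$ with a real-analytic symbol $c(\alpha)\ge0$. In the notation of \cite{ADFJM}, $c(\alpha)=v_{\rm b}^2\widehat C^\alpha$. We set $\omega_*=\max\sqrt c$.

The symbol is not constant. Indeed, its mean is $\mathfrak C_{00}>0$, while $c(0)=0$ because $\sum_nP^n=1$. Hence its level sets and its critical set have measure zero.

\subsection{Most cavity modes reach the surface}
Consider $-\Delta$ in $B\setminus\overline\Omega$, with the Dirichlet condition on $\partial\Omega$ and the Neumann condition on $\partial B$. Let $\mathcal E$ be the discrete set formed by $0$ and its eigenfrequencies.

\begin{proposition}\label{visible}
For each $\eta>0$ there are a finite union of compact intervals $I\subset(0,\Lambda)\setminus\mathcal E$ and constants $\ell_0,\sigma>0$ such that, for small $\eps$, at least $(1-\eta)N$ indices $j\in J_1$ satisfy
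\begin{equation}\label{vis}
 \lambda_j\in I,\qquad \sum_{\ell(n)\le\ell_0}q_n(\phi_j)^2\ge\sigma\eps .
\end{equation}
\end{proposition}

\begin{proof}
Choose a smooth partition of unity $\sum_n\zeta(\cdot-n)=1$, where $\zeta\ge0$ is supported in a small neighborhood of $\overline Y$ and equals $1$ near $\overline D$. Fix $j\in J_1$, write $\lambda=\lambda_j$ and $q=q(\phi_j)$, and put
\[
 W=W_j=\sum_{n\in\cI}e^{-2\kappa\ell(n)}q_n^2 .
\]
The constant $0<\kappa\le\min(\frac12,\frac{\kappa_0}8)$ is fixed in Step 1.

\emph{Step 1. A weighted energy estimate.} Let $w=\exp\big(-\kappa\sum_{n\in\cI}(\ell(n)-1)\zeta(\cdot-n)\big)$. This weight is constant on each bubble, comparable to $e^{-\kappa\ell(n)}$ on $n+Y$, and equal to $1$ outside the complete cells. Testing the equation with $w^2U$ and using Lemma~\ref{count} gives
\[
 \int aw^2|\nabla U|^2\le C\kappa^2\sum_ne^{-2\kappa\ell(n)}\|U\|^2_{L^2(n+Y)}+CW+C\eps^{3/2}.
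\]
Since $\|U\|^2_{L^2(n+Y)}\le C\|\nabla U\|^2_{L^2(n+Y)}+Cq_n^2$, a small fixed $\kappa$ gives
\begin{equation}\label{weighted}
 \sum_ne^{-2\kappa\ell(n)}h_n^2\le CW+C\eps^{3/2}.
\end{equation}

\emph{Step 2. A lattice equation.} Let $\chi=\sum_{\ell(m)\ge2}\zeta(\cdot-m)$. Define $f\in\ell^2(\Z^d)$ by $f_m=q_m$ if $m\in\cI$ and $\ell(m)\ge2$, and $f_m=0$ otherwise. For $n\in\Z^d$, test the equation with $\chi P^n$, which is constant on each bubble. We have
\[
 \nabla U\cdot\nabla(\chi P^n)=\nabla(\chi U)\cdot\nabla P^n+\nabla\chi\cdot(P^n\nabla U-U\nabla P^n),
\]
and $\nabla\chi$ is supported in the cells of depth at most $2$. With $v_m$ as in Lemma~\ref{count}, the function $\chi U-\sum_{\ell(m)\ge2}(U_mP^m+v_m)$ vanishes on every translate of $D$. Its gradient is therefore orthogonal to $\nabla P^n$. Using \eqref{decay}, Lemma~\ref{count}(b) and $|\xi_m|\le e^{-2\kappa\ell(m)}$, we obtain
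\begin{equation}\label{lattice}
 \big|((\mathfrak C-\lambda^2)f)_n\big|\le C\sum_{m\in\cI}e^{-\kappa_0|n-m|}\big(e^{-2\kappa\ell(m)}+\eps^2\big)h_m .
\end{equation}
Together with \eqref{weighted} and Lemma~\ref{count}(c), this gives
\begin{equation}\label{quasi}
 \|(\mathfrak C-\lambda^2)f\|^2+\big|1-\|f\|^2\big|\le CW+C\eps^{3/2}.
\end{equation}

\emph{Step 3. The commutator.} Let $X_k$ be multiplication by $n_k$, and put $G=\sum_k[X_k,\mathfrak C]X_k$. Then $[G,\mathfrak C]=\sum_k[X_k,\mathfrak C]^2$ has the symbol $-|\nabla c|^2$. With the normalized measure on the Brillouin torus,
\[
 \big\||\nabla c|\hat f\big\|^2=\big\langle(\mathfrak C-\lambda^2)f,(G-G^\tp)f\big\rangle .
\]
On $\cI$ we have $|m|\le C/\eps$, so $|((G-G^\tp)f)_n|\le C\eps^{-1}\sum_me^{-\kappa_0|n-m|/2}h_m$. By \eqref{lattice},
\begin{equation}\label{virial}
 \big\||\nabla c|\hat f\big\|^2\le\frac C\eps\sum_{m,m'\in\cI}e^{-\kappa_0|m-m'|/4}\big(e^{-2\kappa\ell(m)}+\eps^2\big)h_mh_{m'}
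 \le\frac{CW}\eps+C\eps^{1/2}.
\end{equation}
The last inequality uses $|\ell(m)-\ell(m')|\le|m-m'|$, Schur's test and \eqref{weighted}.

\emph{Step 4. Counting.} By \eqref{layers} and \eqref{bessel}, $\sum_jW_j\le C\eps N$. Thus the right side of \eqref{quasi} is $o(1)$ for all but $o(N)$ indices. Choose $\sigma_0>0$ so small that
\[
 S=\big\{\alpha:|\nabla c(\alpha)|<\sigma_0\ \text{ or }\ \dist(\sqrt{c(\alpha)},\mathcal E)<2\sigma_0\big\}
\]
has measure at most $\eta/32$. Write $f^j$ for the sequence $f$ attached to $j$. By \eqref{bessel}, $\sum_j|\hat f^j(\alpha)|^2\le2N$ for every $\alpha$. Hence $\int_S|\hat f^j|^2>\frac14$ for at most $\eta N/4$ indices.

For the remaining indices, $\int_{S^c}|\hat f^j|^2\ge\frac12$. Then \eqref{virial} gives $W_j\ge2\sigma\eps$ with $\sigma=\sigma(\sigma_0)>0$, and \eqref{quasi} gives
\[
 \lambda_j\in I:=\big\{\lambda\in[0,\tfrac12(\omega_*+\Lambda)]:\dist(\lambda,\mathcal E)\ge\sigma_0\big\}.
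\]
Finally, the terms with $\ell(n)>\ell_0$ contribute at most $Ce^{-\kappa\ell_0}\eps N$ to $\sum_jW_j$. For large $\ell_0$, their contribution to $W_j$ exceeds $\sigma\eps$ for at most $\eta N/4$ indices.
\end{proof}

From now on, $I,\ell_0,\sigma$ are fixed as in Proposition~\ref{visible}, and constants may depend on them.

\section{Reformulation of the scattering problem}\label{s4}

\subsection{Reduction to the outer sphere}
Let $R_0(\omega)$ be the resolvent of the mixed problem in $B\setminus\overline\Omega$, with solutions extended by zero. Put $\cN=\gamma R\gamma^\tp$ and $\cN_0=\gamma R_0\gamma^\tp$. If $R$ exists and $1-\cT\cN$ is invertible on $H^{-1/2}(\partial B)$, then
\begin{equation}\label{glue}
 u_\omega=R\gamma^\tp(1-\cT\cN)^{-1}g_\omega,\qquad
 R^\out=R+R\gamma^\tp(1-\cT\cN)^{-1}\cT\gamma R .
\end{equation}
For $\omega\in I$, the operator $1-\cT\cN_0$ is invertible, because the sound-soft scattering problem is uniquely solvable. Fix $c_1>0$ so small that $R_0$, $\cT$ and $(1-\cT\cN_0)^{-1}$ are holomorphic near the closure of
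\[
 \mathcal O=\{\omega\in\mathbb C:\dist(\omega,I)<4c_1\},
\]
and that $\re\omega\ge c_1$ and $|\omega|\le\frac32\Lambda$ on $\mathcal O$. Then $(1-\cT\cN)^{-1}$ is uniformly bounded at the points of $\mathcal O$ where $\|\cN-\cN_0\|$ is small.

Define $\mathcal D_\omega g=\partial_\nu(R_0\gamma^\tp g)|_{\partial\Omega}$, where $\nu$ points out of $\Omega$. We use Ne\v cas's theorem \cite[Theorem 4.24]{McLean}: on a Lipschitz domain, an $H^1_0$ function whose Laplacian is in $L^2$ has its normal derivative in $L^2$, with the corresponding estimate. If $\chi\in C_c^\infty(B)$ equals $1$ near $\overline\Omega$, then $w=R_0\gamma^\tp g$ satisfies $\chi w=-R_0[\Delta,\chi]w$. The map $g\mapsto[\Delta,\chi]w$ is smoothing. Thus $\mathcal D_\omega:H^{-1/2}(\partial B)\to L^2(\partial\Omega)$ is a holomorphic family of Hilbert--Schmidt operators, independent of $\eps$. Set
\[
 \tau_j=\sup_{\omega\in\mathcal O}\|\mathcal D_\omega^\tp\Gamma\phi_j\|^2 .
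\]

\begin{lemma}\label{weak}
We have $\sum_{j\in J_0}\tau_j\le C\eps$, and $\|\gamma\phi_j\|^2\le\tau_j$ if $\lambda_j\in I$. On $\mathcal O$,
\begin{equation}\label{split}
 R\gamma^\tp=R_0\gamma^\tp+R\Gamma^\tp\mathcal D,\qquad
 \|\cN-\cN_0\|\le C\eps+C\sum_{j\in J_0}\frac{\tau_j}{|\lambda_j-\omega|}.
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives $\mathcal LR_0\gamma^\tp=\gamma^\tp-\Gamma^\tp\mathcal D$. This proves the identity in \eqref{split}. Pairing with $\phi_j$ at $\omega=\lambda_j$ gives $\gamma\phi_j=\mathcal D^\tp_{\lambda_j}\Gamma\phi_j$.

By Lemma~\ref{basic}, $\Gamma$ has norm $O(\eps^{1/2})$ on the span of the $\phi_j$, $j\in J_0$, in $H$. Hence $\sum_{J_0}\|\mathcal D_\omega^\tp\Gamma\phi_j\|^2\le C\eps\|\mathcal D_\omega\|_{\rm HS}^2$. The mean value inequality on a neighborhood of $\overline{\mathcal O}$ gives the bound on $\sum\tau_j$.

The identity in \eqref{split} and its transpose yield $\cN-\cN_0=\mathcal D^\tp\Gamma R\Gamma^\tp\mathcal D$. We insert \eqref{expansion}. The terms with $j\notin J_0$ sum to a uniformly bounded operator $V'\to V$, so they contribute $O(\eps)$.
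\end{proof}

We shall use the following consequence of Chebyshev's inequality. If $m_j\ge0$, $t>0$ and $\eps^{d+1}\le r\le1/N$, then
\begin{equation}\label{cheb}
 \Big|\Big\{\lambda\in\mathcal O\cap\R:\ \min_j|\lambda_j-\lambda|<4r\ \text{ or }\
 \sum_{j\in J_0}\frac{m_j}{|\lambda_j-\lambda|}>t\Big\}\Big|\le CNr+\frac{C\fl}t\sum_{j\in J_0}m_j .
\end{equation}

\begin{remark}\label{mirror}
By \eqref{glue}--\eqref{cheb}, the trace $\gamma u_\omega$ is within $O(\eps^{3/4})$ of the sound-soft trace for all $\omega\in I$ outside a set of measure $O(\eps^{1/4}\fl)$. This includes the case $\xi=0$. The crystal thus remains a mirror at most frequencies inside the band.
\end{remark}

\begin{lemma}\label{poles}
There is a bounded number of closed rectangles in $\mathcal O$, each with imaginary range $[-c_1,c_1]$, with the following properties. Every point of $I$ lies in one of them, at distance at least $c_1$ from its boundary. On their boundaries, $\|u_\omega\|_V\le C\eps^{-d-1}$. The poles of $u_\omega$ in their union have total order at most $CN$.
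\end{lemma}

\begin{proof}
Cover $I$ by finitely many intervals $[x-c_1,x+c_1]$ with $x\in I$. By \eqref{cheb} with $r=\eps^{d+1}$, we can place the vertical sides at distances between $2c_1$ and $3c_1$ from $x$ in such a way that $\|R\|\le C\eps^{-d-1}$ and $\|\cN-\cN_0\|\le C\eps^{3/4}$ on the whole boundary. The bound on $u_\omega$ follows from \eqref{glue}.

Write $1-\cT\cN=(1-\cT\cN_0)(1-\mathcal Y)$. The function $\mathcal Y$ takes compact values. Its poles are simple, their residues have total rank at most $|J_0|$, and $\|\mathcal Y\|<1$ on the boundary. In this situation the operator Rouch\'e theorem \cite{GS} states that the characteristic values of $1-\mathcal Y$ and its poles have the same total multiplicity. Hence $(1-\mathcal Y)^{-1}$ has poles of total order at most $|J_0|$. The same is true of $R$.
\end{proof}

\subsection{The resonance generated by an isolated mode}
Fix $\rho\in(0,1)$ and let $r=\rho/N$. We call $j$ \emph{isolated} if $\lambda_j\in I$ and
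\begin{equation}\label{iso}
 |\lambda_i-\lambda_j|>3r\quad(i\ne j),\qquad
 \sum_{i\in J_0}\frac{\tau_i}{|\lambda_i-\lambda_j|+r}\le\eps^{3/4}.
\end{equation}
In particular, $\tau_j\le\eps^{3/4}r$ for such $j$.

\begin{proposition}\label{onepole}
Let $j$ be isolated. Then $R^\out$ has exactly one pole $\omega_j$ in the disk $|\omega-\lambda_j|<2r$. It is simple, and $|\omega_j-\lambda_j|\le C\tau_j$. It has a resonant state $\Phi_j$ with $\|\Phi_j-\phi_j\|_H=o(1)$. With $\beta_j=\langle g_{\omega_j},\gamma\Phi_j\rangle$,
\begin{equation}\label{residue}
 \operatorname*{Res}_{\omega=\omega_j}u_\omega=-\frac{1+o(1)}{2\lambda_j}\,\beta_j\Phi_j,
 \qquad |\beta_j|\le Cr^{-1}|\im\omega_j|^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\widetilde R$ be the sum \eqref{expansion} without its $j$-th term. It is holomorphic in the closed disk. On the boundary circle, $|\lambda_i-\omega|\ge\frac14(|\lambda_i-\lambda_j|+r)$ for all $i$. Hence \eqref{split} and \eqref{iso} give
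\[
 \|\gamma\widetilde R\gamma^\tp-\cN_0\|\le C\eps^{3/4},\qquad
 \|\widetilde R\gamma^\tp\|_{H^{-1/2}\to H}^2\le C+C\sum_{i\in J_0}\frac{\tau_i}{|\lambda_i-\omega|^2}\le\frac{C\eps^{3/4}}r .
\]
By the maximum principle, the resulting bounds hold in the disk. Thus $Z=(1-\cT\gamma\widetilde R\gamma^\tp)^{-1}\cT$ is symmetric, holomorphic and bounded there. Put
\[
 \Phi(\omega)=\phi_j+\widetilde R\gamma^\tp Z\gamma\phi_j,\qquad
 Q(\omega)=\lambda_j^2-\omega^2-\langle Z\gamma\phi_j,\gamma\phi_j\rangle .
\]
Solving $u=R(f+\gamma^\tp\cT\gamma u)$ for the coefficient of $\phi_j$ gives
\begin{equation}\label{rankone}
 R^\out=\widetilde R+\widetilde R\gamma^\tp Z\gamma\widetilde R+\frac{\Phi\otimes\Phi}{Q},
 \qquad(\mathcal L-\gamma^\tp\cT\gamma)\Phi=Q\,\fm(\phi_j,\cdot).
\end{equation}
The last term of $Q$ is $O(\tau_j)=o(r)$. By Rouch\'e's theorem, $Q$ has exactly one zero $\omega_j$ in the disk. It satisfies $|\omega_j-\lambda_j|\le C\tau_j$, and $Q'=-2\lambda_j+o(1)$ for $|\omega-\lambda_j|\le r$. Set $\Phi_j=\Phi(\omega_j)$. Then $\|\Phi_j-\phi_j\|_H^2\le C\tau_j\eps^{3/4}/r=o(1)$, and the residue formula follows from \eqref{helm}.

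It remains to bound $\beta_j$. Let $y=|\im\omega_j|$ and take $\omega=\re\omega_j$. Pair the second identity in \eqref{rankone} with $\overline\Phi$. Since $\fm(\phi_j,\overline\Phi)=1$, the imaginary part gives
\[
 \im\langle\cT\gamma\Phi,\gamma\overline\Phi\rangle=-\im Q(\omega)\le Cy .
\]
The left side equals $\omega\|\Phi^\infty\|^2_{L^2}$, where $\Phi^\infty$ is the far-field pattern of the outgoing extension of $\Phi$. This pattern is bounded in $C^1(\mathbb S^{d-1})$, because $\gamma\Phi$ is bounded. Interpolation gives $\|\Phi^\infty\|_{L^\infty}\le Cy^{1/(d+1)}\le Cy^{1/4}$. By Green's representation, $|\langle g_\omega,\gamma\Phi(\omega)\rangle|\le C|\Phi^\infty(-\theta)|$. By Cauchy's estimate, $\langle g_\omega,\gamma\Phi(\omega)\rangle$ differs from $\beta_j$ by at most $Cy/r$.
\end{proof}

\section{Lower bounds for the coupling to the incident wave}\label{s5}

In this section, we prove that most indices are isolated and that their couplings $\beta_j$ are at least a power of $\eps$.

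\subsection{Varying one bubble}
Fix $n$ with $\ell(n)\le\ell_0$, and fix $\xi_m$ for $m\ne n$. A superscript $\circ$ refers to the \emph{reference crystal}, in which $\xi_n$ is replaced by $0$. Let $\iota$ be the restriction to $L^2(D_n;\mu\eps^{-2}dx)$. In this space, let $\one$ be the positive constant of norm one, and let $\Pi$ be the orthogonal projection onto $\one^\perp$. Then
\[
 \fm=\fm^\circ+\xi_n\iota^\tp\iota,\qquad \langle\one,\iota u\rangle=q_n(u),\qquad
 \|\Pi\iota u\|\le C\eps\|u\|_V .
\]
Define
\[
 \cK=\omega^2\iota R^\circ\iota^\tp,\qquad
 \cK^\out=\omega^2\iota R^{\circ,\out}\iota^\tp,\qquad
 \psi_\omega=\iota u^\circ_\omega .
\]
None of these depends on $\xi_n$. For $\eps^{d+1}\le r\le1/N$, we call $\lambda\in I$ \emph{$r$-regular} if $|\lambda_j^\circ-\lambda|\ge4r$ for all $j$ and
\[
 \sum_{j\in J_0^\circ}\frac{\tau_j^\circ+\|\Pi\iota\phi_j^\circ\|^2}{|\lambda_j^\circ-\lambda|}\le\eps^{3/4},
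 \qquad \sum_{j\in J_0^\circ}\frac{\|\iota\phi_j^\circ\|^2}{|\lambda_j^\circ-\lambda|}\le\fl^2 .
\]

\begin{lemma}\label{regular}
The points of $I$ that are not $r$-regular have measure at most $CNr+C/\fl$. If $\lambda$ is $r$-regular, then $R^{\circ,\out}$ is holomorphic for $|\omega-\lambda|\le3r$. In this disk,
\begin{equation}\label{almostone}
 \|R^{\circ,\out}\|\le Cr^{-2},\quad \|\psi_\omega\|\le1,\quad
 \|\cK^\out\|\le C\fl^2,\quad \|\Pi\cK^\out\|=\|\cK^\out\Pi\|\le\eps^{1/3}.
\end{equation}
The last two bounds also hold for $\cK$.
\end{lemma}

\begin{proof}
Lemma~\ref{count}(b) gives $\sum_{J_0^\circ}\|\Pi\iota\phi_j^\circ\|^2\le C\eps^4N\le C\eps$. With \eqref{bessel}, it follows that $\sum_{J_0^\circ}\|\iota\phi_j^\circ\|^2\le C$. The measure bound now follows from \eqref{cheb}.

In the disk, $|\lambda_j^\circ-\omega|\ge\frac14|\lambda_j^\circ-\lambda|$. We use \eqref{expansion}, \eqref{split} and the Cauchy--Schwarz inequality. As before, the terms outside $J_0^\circ$ form a bounded operator $V'\to V$. This gives
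\[
 \|R^\circ\|\le\frac Cr,\quad \|\cN^\circ-\cN_0\|\le C\eps^{3/4},\quad \|\cK\|\le C\fl^2,\quad
 \|\Pi\cK\|+\|\iota R^\circ\gamma^\tp\|\le C\eps^{3/8}\fl .
\]
The conclusions follow from \eqref{glue} and the symmetry of $\cK$ and $\cK^\out$.
\end{proof}

Thus $\cK^\out$ is close to an operator of rank one. We need its dominant eigenvector to high polynomial accuracy, and we need an expression for it that is holomorphic in the whole upper half-plane. Power iteration gives both. For a fixed integer $k\ge1$, put
\[
 F(\omega)=\big\langle\cK^\out(\omega)^k\one,\psi_\omega\big\rangle .
\]

\subsection{A lower bound at most frequencies}

\begin{lemma}\label{jensen}
For each $\vartheta>0$ there are $\rho\in(0,1)$ and an integer $K_0$, both independent of $k$, with the following property. Let $r=\rho/N$, and let $\mathcal G_n$ be the set of $r$-regular $\lambda$ such that
\[
 |F(\omega)|\ge\tfrac12\eps^{K_0}\qquad\text{whenever }|\omega-\lambda|\le\eps^{1/2}r .
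\]
Then $|I\setminus\mathcal G_n|\le\vartheta$ for $\eps<\eps_0(k,\vartheta)$, uniformly in $n$ and in $(\xi_m)_{m\ne n}$.
\end{lemma}

\begin{proof}
\emph{Step 1. Positivity at $\omega=\mi$.} The function $u=u^\circ_\mi$ is real, solves $-\nabla\cdot a\nabla u+b^\circ u=0$ in $\R^d$, and satisfies $u-e^{-\theta\cdot x}\in H^1(\R^d)$. Its negative part lies in $H^1$, and testing with it gives $u\ge0$. By comparison, outside $\Omega$ the function $u$ dominates the sound-soft solution at $\omega=\mi$. That solution is positive and independent of $\eps$. So $u\ge c_2>0$ at a fixed exterior point.

Since $\Omega$ is Lipschitz, a Harnack chain of $O(\fl)$ balls in the exterior joins this point to a cell that lies outside $\Omega$ and within $O(\eps)$ of $Y_n$. We continue to $\partial Y_n$ along the cell walls, which stay at a distance of order $\eps$ from all bubbles. This takes $O(1)$ further balls. In all these balls $-\Delta u+u=0$, so $u\ge\eps^{C}$ on $\partial Y_n$.

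It follows that $u\ge\eps^Cw$ in $Y_n$, where $w$ solves the same equation in $Y_n$ with boundary value $1$. Rescale $Y_n$ to $Y$, and let $w_D$ be the average of $w$ over $D$. The energy of $w$ is bounded, so $\|w-w_D\|_{H^1(D)}\le C\eps$. Test the equation for $w$ with the capacitary potential of $D$ in $Y$, whose energy we denote by $\mathrm{cap}$. This gives
\[
 w_D=\frac{\mathrm{cap}}{\mathrm{cap}+\mu|D|}+O(\eps).
\]
The operator $\cK_+=-\cK^\out(\mi)$ satisfies $0\le\cK_+\le1$, and it maps nonnegative functions to nonnegative functions. Moreover,
\[
 \langle\cK_+\one,\one\rangle=\sup_{v\in H^1(\R^d)}\frac{|q_n(v)|^2}{\int_{\R^d}(a|\nabla v|^2+b^\circ|v|^2)}\ge c_3>0,
\]
as the choice $v=\zeta_0(x/\eps-n)$ shows. By the spectral theorem, $\langle\cK_+^k\one,\one\rangle\ge c_3^k$. Since $\cK_+^k\one\ge0$, we may replace $\psi_\mi$ by its lower bound, and we find
\begin{equation}\label{base}
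 |F(\mi)|\ge\eps^{C}(c_3^k-C\eps)\ge\eps^{C_0}\qquad\text{for }\eps<\eps_0(k).
\end{equation}
Here $C_0$ does not depend on $k$.

\emph{Step 2. Subharmonicity.} Let $r_0=\eps^{d+1}$, and consider the fixed polygon
\[
 \mathcal U=\big\{\omega:|\re\omega|<\Lambda+1,\ \min\big(\dist(\re\omega,I),\tfrac12\big)<\im\omega<2\big\}.
\]
Its boundary meets $\R$ exactly in $I$. Let $\varpi$ be its harmonic measure at $\mi-\mi r_0$. By Harnack's inequality, $\varpi$ is comparable to the harmonic measure at $\mi$. The latter is independent of $\eps$, and its density on $I$ is bounded and almost everywhere positive. We claim that
\[
 \int_{\partial\mathcal U}\log_+\|\cK^\out(\omega+\mi r_0)\|\,d\varpi\le C\log\fl .
\]
At $r_0$-regular points the integrand is $O(\log\fl)$. The rest of $I$ has measure $O(1/\fl)$, and there the integrand is $O(\fl)$ by \eqref{crude}. On $\partial\mathcal U\setminus I$ it is at most $C+2\log_+(1/\im\omega)$, which is integrable. This proves the claim.

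Also $\|\psi_{\omega+\mi r_0}\|\le Cr_0^{-2}$ by \eqref{crude}. Hence $\int\log_+|F(\omega+\mi r_0)|\,d\varpi\le C\fl+Ck\log\fl$. Since $\log|F|$ is subharmonic, \eqref{base} now gives
\[
 \int_{\partial\mathcal U}\log_+\frac1{|F(\omega+\mi r_0)|}\,d\varpi\le C_1\fl\qquad\text{for }\eps<\eps_0(k),
\]
with $C_1$ independent of $k$. The set of $\lambda\in I$ with $|F(\lambda+\mi r_0)|<\eps^{K_0}$ thus has harmonic measure at most $C_1/K_0$. For large $K_0$, its Lebesgue measure is at most $\vartheta/3$. Choose $\rho$ so that the points that are not $r$-regular have measure at most $\vartheta/3$. Let $\mathcal G'$ be the part of $I$ outside these two sets.

\emph{Step 3. Local stability.} Cover $\mathcal G'$ by $O(1/r)$ intervals of half-length $r/4$, centered at points $\lambda_*\in\mathcal G'$. Put $\omega_0=\lambda_*+\mi r_0$. By \eqref{almostone}, $|F/F(\omega_0)|\le\eps^{-K_0-1}$ for $|\omega-\omega_0|\le2r$. By Jensen's formula, $F$ has $O(\fl)$ zeros $z_i$ with $|z_i-\omega_0|\le r$. The standard estimate for the logarithmic derivative \cite[\S3.9, Lemma $\alpha$]{Titchmarsh} gives
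\[
 \frac{F'(\omega)}{F(\omega)}=\sum_i\frac1{\omega-z_i}+O(\fl/r),\qquad|\omega-\omega_0|\le r/2 .
\]
Remove from $\mathcal G'$ the points within $\eps^{1/4}r$ of any of these zeros. Their total measure is $O(\eps^{1/4}\fl)$. For a remaining point $\lambda$, we have $|F'/F|\le C\eps^{-1/4}\fl/r$ in the disk $|\omega-\lambda|\le\eps^{1/2}r$. This disk contains $\lambda+\mi r_0$, so $F(\omega)=(1+o(1))F(\lambda+\mi r_0)$ in it. Thus $\lambda\in\mathcal G_n$.
\end{proof}

From now on, $k=4K_0+4$ and $K_1=K_0+2d+3$. We return to the actual crystal.

\begin{lemma}\label{bright}
Suppose that $\lambda_j\in\mathcal G_n$. Then $|\lambda_i-\lambda_j|>3r$ for all $i\ne j$. If $j$ is isolated, then also $|\beta_j|\ge\eps^{K_1}$.
\end{lemma}

\begin{proof}
Let the detuning $t$ of the $n$-th bubble move from $0$ to $\xi_n$. The ordered eigenfrequencies move continuously and monotonically, all in the same direction. At $t=0$, none lies in the fixed interval $[\lambda_j-3r,\lambda_j+3r]$. If two of them end in this interval, both must have reached the same endpoint $\lambda'$. Now $\lambda'$ is an eigenfrequency for the detuning $t$ exactly when $1/t$ is an eigenvalue of $\cK(\lambda')$, with the same multiplicity. So $\cK(\lambda')$ would have two eigenvalues of modulus at least $2$, counted with multiplicity. This contradicts $\|\cK\Pi\|\le\eps^{1/3}$.

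Now let $j$ be isolated, so that $|\omega_j-\lambda_j|\le\eps^{1/2}r$. We evaluate all operators at $\omega_j$. The resonant state satisfies
\begin{equation}\label{LS}
 (\mathcal L^\circ-\gamma^\tp\cT\gamma)\Phi_j=\omega_j^2\xi_n\iota^\tp\iota\Phi_j .
\end{equation}
Pairing \eqref{LS} with $u^\circ_{\omega_j}$ gives the exact formula
\begin{equation}\label{beta}
 \beta_j=\omega_j^2\xi_n\langle\iota\Phi_j,\psi\rangle .
\end{equation}
Applying $R^{\circ,\out}$ to \eqref{LS} shows that $\|\iota\Phi_j\|\ge r^2/C$. It also shows that $e=\iota\Phi_j/\|\iota\Phi_j\|$ satisfies $\cK^\out e=\xi_n^{-1}e$. By \eqref{almostone}, $|\xi_n|^{-1}\le C\fl^2$ and $\|\Pi e\|\le\eps^{1/3}$. In particular, $|\langle e,e\rangle|\ge\frac12$.

The space $\{v:\langle v,e\rangle=0\}$ is invariant under the symmetric operator $\cK^\out$. Its elements satisfy $|\langle v,\one\rangle|\le C\eps^{1/3}\|v\|$, so $\|\cK^\out v\|\le\eps^{1/4}\|v\|$ on it. Write $\one=\alpha e+v$ with $v$ in this space. Then $|\alpha|+\|v\|\le C$, and
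\[
 \tfrac12\eps^{K_0}\le|F(\omega_j)|\le C(C\fl^2)^k|\langle e,\psi\rangle|+C\eps^{k/4}.
\]
By the choice of $k$, this gives $|\langle e,\psi\rangle|\ge\eps^{K_0+1}$. The lemma follows from \eqref{beta}.
\end{proof}

\subsection{From most frequencies to most modes}

\begin{lemma}\label{average}
Let $\lambda_j(t)$ and $\phi_j(t)$ be the cavity eigenpairs when $\xi_n=t$. For every Borel set $S\subset I$,
\[
 \int_{-1/2}^{1/2}\ \sum_{j:\,\lambda_j(t)\in S}q_n(\phi_j(t))^2\,dt\le C|S| .
\]
\end{lemma}

\begin{proof}
By Rellich's theorem \cite[Chapter VII]{Kato}, the eigenpairs can be chosen analytic in $t$. Differentiating the eigenvalue equation gives $\lambda_j'=-\frac12\lambda_j\|\iota\phi_j\|^2$. It also gives $\langle\iota\phi_i,\iota\phi_j\rangle=0$ where two distinct branches meet at a positive frequency. If $\lambda_i(t)=\lambda_j(t')>0$ with $t\ne t'$, subtracting the two equations gives $\langle\iota\phi_i(t),\iota\phi_j(t')\rangle=0$. We change variables from $t$ to $\lambda$ on each branch. The integral becomes
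\[
 \int_S\ \sum_{(j,t):\,\lambda_j(t)=\lambda,\ \iota\phi_j(t)\ne0}
 \frac{\langle\one,\iota\phi_j(t)\rangle^2}{\|\iota\phi_j(t)\|^2}\ \frac{2\,d\lambda}\lambda .
\]
The inner sum is at most $1$ by Bessel's inequality.
\end{proof}

\begin{proposition}\label{good}
Let Assumption~\ref{ass} hold and let $\eta>0$. There are $\rho$ and $K_1$ such that, for small $\eps$ and with probability at least $1-\eta$, there is a set $J\subset J_1$ of at least $(1-4\eta)N$ isolated indices with
\[
 |\beta_j|\ge\eps^{K_1},\qquad \tau_j\le\frac{C\eps}{\eta N}\qquad(j\in J).
\]
\end{proposition}

\begin{proof}
Let $\vartheta>0$, and take $\rho$, $K_0$ and $\mathcal G_n$ from Lemma~\ref{jensen}. Call $j$ bad if it satisfies \eqref{vis} but $\lambda_j\notin\mathcal G_n$ for every $n$ with $\ell(n)\le\ell_0$. Then
\[
 \sigma\eps\,\#\{\text{bad }j\}\le\sum_{\ell(n)\le\ell_0}\ \sum_{j:\,\lambda_j\in I\setminus\mathcal G_n}q_n(\phi_j)^2 .
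\]
The set $\mathcal G_n$ depends measurably on the other variables and does not depend on $\xi_n$. We integrate the $n$-th term in $\xi_n$ first and apply Lemma~\ref{average}. By \eqref{layers}, the expectation of the right side is at most $C\vartheta\eps N$, where $C$ is independent of $\vartheta$.

The factor $\eps$ cancels, so we can choose $\vartheta$, independently of $\eps$, such that the expected number of bad indices is at most $\eta^2N$. With probability at least $1-\eta$ there are at most $\eta N$ of them. By Proposition~\ref{visible}, at least $(1-2\eta)N$ indices $j\in J_1$ then have $\lambda_j\in\mathcal G_n$ for some $n$.

By Lemma~\ref{bright}, these indices satisfy the first condition in \eqref{iso}. As they are $3r$-separated, summing over them gives
\[
 \sum_j\sum_{i\in J_0}\frac{\tau_i}{|\lambda_i-\lambda_j|+r}\le\frac{C\eps\fl}r .
\]
Thus all but $o(N)$ of them are isolated, and Lemma~\ref{bright} bounds their couplings. Since $\sum\tau_j\le C\eps$, the bound on $\tau_j$ excludes at most $\eta N$ further indices.
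\end{proof}

\section{Proof of the main theorems}\label{s6}

\begin{proof}[Proof of Theorem~\ref{res}]
Apply Proposition~\ref{good} with $\eta/4$ in place of $\eta$, and then Proposition~\ref{onepole}. The resonances $\omega_j$, $j\in J$, are simple and $r$-separated. They satisfy $|\im\omega_j|\le C\tau_j\le A\eps^{d+1}$. By \eqref{residue}, $|\im\omega_j|\ge(r\eps^{K_1}/C)^4$. Finally, there are no poles with $\im\omega>0$.
\end{proof}

To excite one resonance, we must suppress all the others, including those outside $J$. About the latter we know only their number. The next lemma shows that this is enough.

\begin{lemma}\label{interp}
In the setting of Proposition~\ref{good}, there is a constant $A_0$ such that the following holds with $T=A_0N$. For all but $\eta N$ indices $j\in J$, there is a function $f_j$, the transform of an element of $L^2(-T,0)$, with
\[
 f_j(\omega_j)=1,\qquad |f_j(\omega)|\le Ce^{T(\im\omega)_+},
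\]
such that $\omega_j$ is the only pole of $f_j(\omega)u_\omega$ in the rectangles of Lemma~\ref{poles}.
\end{lemma}

\begin{proof}
Let $\mathcal W\subset L^2(-T,0)$ be the space of functions whose transforms vanish at all poles of $u_\omega$ in the rectangles, to at least the order of the pole. Its codimension is $m\le CN$. Let $v_1,\dots,v_m$ be an orthonormal basis of $\mathcal W^\perp$. For real $\lambda$,
\[
 \sup_{v\in\mathcal W,\ \|v\|=1}|\hat v(\lambda)|^2=T-\sum_i|\hat v_i(\lambda)|^2,
 \qquad \int_\R\sum_i|\hat v_i|^2=2\pi m .
\]
The supremum is therefore at least $T/2$ outside a set of measure at most $4\pi m/T$. The intervals $|\lambda-\lambda_j|<r/4$, $j\in J$, are disjoint, so at most $8\pi m/(Tr)$ of them lie in this set. Choose $A_0$ so large that this number is at most $\eta N$ and $Tr=A_0\rho\ge1$.

For every other $j$, there are $\lambda_*$ with $|\lambda_*-\lambda_j|<r/4$ and $v\in\mathcal W$ with $\|v\|=T^{-1/2}$ and $|\hat v(\lambda_*)|^2\ge\frac12$. Note that $|\hat v(\omega)|\le e^{T(\im\omega)_+}$. Since $Tr$ is a constant, Jensen's formula shows that $\hat v$ has a bounded number of zeros $z_i$ in the disk $|\omega-\lambda_j|<r$. Put
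\[
 \tilde f(\omega)=\hat v(\omega)\Big/\prod_iT(\omega-z_i).
\]
By the Paley--Wiener theorem, $\tilde f$ is again the transform of an element of $L^2(-T,0)$. We have $|\tilde f|\le|\hat v|$ for $|\omega-\lambda_j|\ge2r$. By the maximum principle, $|\tilde f|\le e^{2Tr}$ for $|\omega-\lambda_j|\le2r$. Moreover, $|\tilde f(\lambda_*)|\ge1/C$, and $\tilde f$ has no zeros in the disk of radius $r$. Harnack's inequality for $\log(e^{2Tr}/|\tilde f|)$ gives $|\tilde f(\omega_j)|\ge1/C$.

By Proposition~\ref{onepole}, $\omega_j$ is the only pole in that disk, so the zeros at all other poles are retained. We take $f_j=\tilde f/\tilde f(\omega_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Proposition~\ref{good} and Lemma~\ref{interp} with $\eta^3/12$ in place of $\eta$. Let $J'$ be the resulting set of indices, so that $|J'|\ge(1-\frac5{12}\eta^3)N$.

\emph{Step 1. Exciting one mode.} Fix a Gevrey function $\chi\in C_c^\infty(-2,-1)$ with $\int\chi=1$ and $\|\chi^{(i)}\|_{L^2}\le C^{i+1}i^{2i}$. For $j\in J'$, define a complex signal $\tilde s_j$ by
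\[
 \widehat{\tilde s_j}(\omega)=A_jf_j(\omega)\,\hat\chi\Big(\frac{\omega-\lambda_j}\eps\Big),
\]
where $A_j\in\mathbb C$ is chosen below. Then $\tilde s_j\in C_c^\infty(-2T,0)$.

Use \eqref{synth} with $y=1/T$, and take a rectangle that contains $\lambda_j$ as in Lemma~\ref{poles}. Replace the part of the line inside this rectangle by the part of its boundary below the line. The only pole crossed is $\omega_j$. On the new contour, $|f_j|\le C$ and $|\omega-\lambda_j|\ge c_1$. There the last factor is $O(\eps^M|\omega-\lambda_j|^{-M})$ for every $M$, while $u_\omega$ is polynomially bounded by Lemmas~\ref{basic} and \ref{poles}. Therefore, in $H$,
\[
 p_{\tilde s_j}(0)=-\mi A_j\,\hat\chi\Big(\frac{\omega_j-\lambda_j}\eps\Big)
 \operatorname*{Res}_{\omega=\omega_j}u_\omega+O(\eps^M|A_j|).
\]
The factor $\hat\chi$ here is $1+o(1)$. By \eqref{residue}, we can choose $|A_j|\le C\eps^{-K_1}$ so that the first term equals $\Phi_j$. The wave equation and $\phi_j$ are real. Hence $s^j=\re\tilde s_j$ satisfies
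\begin{equation}\label{onemode}
 \|p_{s^j}(0)-\phi_j\|_H=o(1),\qquad\text{uniformly in }j\in J'.
\end{equation}
The function $f_j$ is bounded on $\R$, and $\lambda_j\le\frac12(\omega_*+\Lambda)$. For $i\le\eps^{-1/4}$, Plancherel's theorem and Leibniz's rule give
\[
 \|(s^j)^{(i)}\|_{L^2}\le C|A_j|\,\big\|\partial_t^i\big(\eps\chi(\eps t)e^{-\mi\lambda_jt}\big)\big\|_{L^2}
 \le C|A_j|(\lambda_j+C\eps i^2)^i\le C\eps^{-K_1}\Lambda^i .
\]

\emph{Step 2. Superposition.} For $f\in\mathcal X$, put $s_f=\sum_{j\in J'}\fm(f,\phi_j)s^j$. If $\|f\|_H\le1$, then $s_f\in\mathcal S(2A_0N,K_1+d)$. Let $\Pi_{J'}$ be the orthogonal projection onto the span of the $\phi_j$, $j\in J'$. By Lemma~\ref{count}(c),
\[
 \sum_{n\in\cI}\|e_n-\Pi_{J'}e_n\|_H^2=N-\sum_{j\in J'}\big(1-\dist_H(\phi_j,\mathcal X)^2\big)\le\tfrac5{12}\eta^3N+o(N).
\]
By \eqref{onemode}, the map $f\mapsto p_{s_f}(0)-\Pi_{J'}f$ has squared Hilbert--Schmidt norm $o(N)$. Thus the error operator $f\mapsto p_{s_f}(0)-f$ on $\mathcal X$ has squared Hilbert--Schmidt norm at most $\eta^3N$.

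It follows that the error exceeds $\eta$ for at most $\eta N$ of the vectors $e_n$, which proves (a). Likewise, at most $\eta N$ singular values of the error operator exceed $\eta$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that the conclusion fails. After discarding some functions, we may assume that $4\Lambda T/\pi+2<m\le4\Lambda T/\pi+3$. Let $f_i$ be the functions and $s_i$ their signals. The map $x\mapsto\sum x_i(p_{s_i}(0)-f_i)$ on $\R^m$ has squared Hilbert--Schmidt norm at most $m/4$. It therefore has norm at most $2^{-1/2}$ on a subspace of dimension at least $m/2>2\Lambda T/\pi+1$.

This subspace contains a unit vector $x$ such that the Fourier series of $s=\sum x_is_i$ on $(-T,0)$ has no frequency in $[-2\Lambda,2\Lambda]$. On the one hand, $\|p_s(0)\|_H\ge1-2^{-1/2}$. On the other hand, \eqref{synth} with $y=1/(1+T)$, the bound \eqref{crude} and Parseval's identity give, with $i=\lfloor\eps^{-1/4}\rfloor$,
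\[
 \|p_s(0)\|_H\le C(1+T)^2\|s\|_{H^4}\le C(1+T)^2(2\Lambda)^{-i}\|s^{(i)}\|_{L^2}
 \le C(1+T)^2\sqrt m\,\eps^{-K}2^{-i}.
\]
The right side tends to zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{imaging}]
We have $w_\omega=R^\out\fm(f,\cdot)$. By the symmetry of $\cT$ and $R^\out$,
\[
 \widehat M_f(\omega)=\langle g_\omega,\gamma w_\omega\rangle=\fm(u_\omega,f).
\]
Hence \eqref{synth} gives $\int M_f(t)s(-t)\,dt=\fm(p_s(0),f)$. Taking $s=s_n$ proves the first claim. For a unit vector $f\in\mathcal V$, the signal from Theorem~\ref{main}(b) makes the right side at least $1-\eta\ge\frac12$. The left side is at most $\eps^{-K}\|M_f\|_{L^2(0,AN)}$.
\end{proof}

\section{Concluding remarks}

A finite bubbly crystal is a mirror for a typical monochromatic wave and a lens with the resolution of one cell for suitable broadband signals. These two facts are compatible because most resonances are narrower than their mean spacing by at least a factor of order $\eps$. A typical frequency misses all of them, whereas a signal of duration of order $N$ resolves them individually and ends before they decay.

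Several questions remain open. The first is the true amplitude cost. Our exponent $K$ depends on $\eta$ through Step 2 of Lemma~\ref{jensen}. We expect most widths to be of the exact order $\eps^{d+1}$, but we have proved only the upper bound. The second is the exceptional set: the argument does not reach every mode or every cell. The third is whether an exactly periodic crystal without symmetry has the same property. Finally, the model is linear and lossless. It would be useful to know how many degrees of freedom remain accessible when the absorption time is shorter than $N$.

\begin{thebibliography}{99}

\bibitem{ADFJM} H. Ammari, Y. Du, X. Fu, W. Jing and M. Melcher, \emph{Band-edge homogenization and the sound-soft limit of finite bubbly crystals}, arXiv:2609.27494 (2026).

\bibitem{AFGLZ} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang, \emph{Sub-wavelength focusing of acoustic waves in bubbly media}, Proc. R. Soc. A 473 (2017), 20170469.

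\bibitem{AFJQU} H. Ammari, X. Fu, W. Jing, J. Qiu and A. Uhlmann, \emph{Anderson localisation in infinite and finite resonator crystals with long-range interactions}, arXiv:2611.03286 (2026).

\bibitem{ALZ} H. Ammari, H. Lee and H. Zhang, \emph{Bloch waves in bubbly crystal near the first band gap: a high-frequency homogenization approach}, SIAM J. Math. Anal. 51 (2019), 45--59.

\bibitem{AZ1} H. Ammari and H. Zhang, \emph{A mathematical theory of super-resolution by using a system of sub-wavelength Helmholtz resonators}, Comm. Math. Phys. 337 (2015), 379--428.

\bibitem{AZ2} H. Ammari and H. Zhang, \emph{Super-resolution in high-contrast media}, Proc. R. Soc. A 471 (2015), 20140946.

\bibitem{AZ3} H. Ammari and H. Zhang, \emph{Effective medium theory for acoustic waves in bubbly fluids near Minnaert resonant frequency}, SIAM J. Math. Anal. 49 (2017), 3252--3276.

\bibitem{AS} K. Ammari and M. Sini, \emph{Point-source control of acoustic waves with a dispersive inclusion: reachability and resonances}, arXiv:2612.33229 (2026).

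\bibitem{BF} C. Bardos and M. Fink, \emph{Mathematical foundations of the time reversal mirror}, Asymptot. Anal. 29 (2002), 157--182.

\bibitem{CGK} J.-M. Combes, F. Germinet and A. Klein, \emph{Generalized eigenvalue-counting estimates for the Anderson model}, J. Stat. Phys. 135 (2009), 201--216.

\bibitem{GS} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. 13 (1971), 603--625.

\bibitem{JL} V. Jak\v si\'c and Y. Last, \emph{Spectral structure of Anderson type Hamiltonians}, Invent. Math. 141 (2000), 561--577.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Landau} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{Lanoy} M. Lanoy, R. Pierrat, F. Lemoult, M. Fink, V. Leroy and A. Tourin, \emph{Subwavelength focusing in bubbly media using broadband time reversal}, Phys. Rev. B 91 (2015), 224202.

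\bibitem{LFL} F. Lemoult, M. Fink and G. Lerosey, \emph{Acoustic resonators for far-field control of sound on a subwavelength scale}, Phys. Rev. Lett. 107 (2011), 064301.

\bibitem{LLRF} F. Lemoult, G. Lerosey, J. de Rosny and M. Fink, \emph{Resonant metalenses for breaking the diffraction barrier}, Phys. Rev. Lett. 104 (2010), 203901.

\bibitem{McLean} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{Mourre} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981), 391--408.

\bibitem{MS} A. Mukherjee and M. Sini, \emph{Resonant microstructures as Dirac-type sources for acoustic wave control}, arXiv:2605.25978 (2026).

\bibitem{OT} S. O'Rourke and B. Touri, \emph{Controllability of random systems: universality and minimal controllability}, arXiv:1506.03125 (2015).

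\bibitem{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986), 75--90.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}
\end{document}
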